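# The Gibbs reference posterior in Kriging: existence for every smoothness and trend, and the true convergence rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muré defined an objective posterior for the correlation lengths of a Kriging model as the invariant law of a Gibbs sampler with incompatible conditionals. We prove that this law exists and is unique for every Matérn smoothness, for the Gaussian and other product kernels, for every trend, and at the minimal sample size. Under an identifiability condition, only one coordinate of the design needs to be free of ties. For product kernels the sampler is uniformly ergodic. For geometrically anisotropic Matérn kernels it is geometrically ergodic but, contrary to the published statement, not uniformly ergodic: on coordinate-distinct designs its mixing time from states of size $\rho$ has order $\log\log\rho$. We also give a design with ties in every coordinate for which the posterior does not exist.

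## 1. Setting and previous results

Let $x_1,\dots,x_n\in\mathbb R^r$ be distinct, and put $d_{kli}=|x_{ki}-x_{li}|$. Coordinate $i$ is *separating* if $d_{kli}>0$ for all $k\ne l$. The design is *coordinate-distinct* if every coordinate is separating.

The model is $y\sim\mathcal N(H\beta,\sigma^2\Sigma(\mu))$, where $\mu\in(0,\infty)^r$ is the vector of inverse correlation lengths and $H$ is an $n\times p$ matrix of rank $p$. Simple Kriging is $p=0$ and Ordinary Kriging is $H=\mathbf 1$. We assume $m:=n-p\ge2$; for $m=1$ the reference prior below vanishes identically.

Let $M_\nu(t)=2^{1-\nu}\Gamma(\nu)^{-1}t^\nu\mathcal K_\nu(t)$ be the Matérn function, with the usual factor $2\sqrt\nu$ absorbed into $\mu$. We consider two families of kernels.

* **(T) Product kernels:** $\Sigma_{kl}=\prod_iK_i(\mu_id_{kli})$. Each $K_i(t)$ is one of $M_\nu(t)$, $\exp(-t^\gamma)$, $(1+t^\gamma)^{-\nu}$, where $\nu>0$ and $0<\gamma\le2$ may depend on $i$.
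* **(G) Geometrically anisotropic Matérn kernels:** $\Sigma_{kl}=M_\nu\big((\sum_i\mu_i^2d_{kli}^2)^{1/2}\big)$, with $\nu>0$.

Let the columns of $W$ be an orthonormal basis of $(\operatorname{col}H)^\perp$. Put $S=W^\top\Sigma W$ and $z=W^\top y$. Up to constants, the integrated likelihood and the conditional reference prior of $\mu_i$ are [1, 2, 4]
$$
L=(\det S)^{-1/2}(z^\top S^{-1}z)^{-m/2},\qquad
f_i=\Big(\operatorname{tr}[(S^{-1}\partial_iS)^2]-\tfrac1m[\operatorname{tr}(S^{-1}\partial_iS)]^2\Big)^{1/2}.
$$
In terms of the Frobenius norm,
$$
f_i=\min_{a\in\mathbb R}\big\|S^{-1/2}(\partial_iS-aS)S^{-1/2}\big\|. \tag{1}
$$
Both $L$ and $f_i$ are unchanged when $S$ is multiplied by a positive smooth function of $\mu$. The conditional posteriors are
$$
\pi_i(\mu_i\mid\mu_{-i})=\frac{Lf_i}{Z_i},\qquad Z_i(\mu_{-i})=\int_0^\infty Lf_i\,d\mu_i .
$$
Let $P$ be the Markov kernel that picks $i$ uniformly and redraws $\mu_i$ from $\pi_i$. If $P$ has a unique invariant probability $\Pi$, it is called the *Gibbs reference posterior*. By [1, Theorem 2.10], $\Pi$ is then the optimal compromise between the $\pi_i$.

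**Previous results.** Theorem 4.2 of Muré [1] states that $P$ is uniformly ergodic for Simple Kriging with a coordinate-distinct design, $y$ outside a hyperplane, and a Matérn kernel in one of three cases:

* $0<\nu<1$, type (T), $n>1$;
* $1<\nu<2$, type (T) or (G), $n>r+2$;
* $2<\nu<3$, type (T) or (G), $n>r(r+1)/2+2r+3$.

The sequel [2] states an extension to Universal Kriging with Matérn kernels, under further sufficient conditions. For a single correlation length, propriety of the reference posterior is due to Berger, De Oliveira and Sansó [4] for rough kernels and to Muré [3] for smooth ones.

The proof in [1] has an error in case (G). Proposition B.13 there asserts that $|M_\nu'(t)|\ge c\,tM_\nu(t)$ for large $t$, whereas $M_\nu'/M_\nu=-\mathcal K_{\nu-1}/\mathcal K_\nu\to-1$. Theorem 2 below shows that uniform ergodicity is in fact false in this case, so even the existence of $\Pi$ needs a new proof.

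## 2. Results

Our condition on the design is the following, up to relabelling of the coordinates.

**(D)** Coordinate 1 is separating. Moreover, for each $i\ge2$ and each $\mu_{-i}\in[0,\infty)^{r-1}$ with $\mu_1>0$, the function $\mu_i\mapsto f_i$ is not identically zero.

The second part is an identifiability condition. In Section 8 we show that **(D) holds automatically** in each of these cases:

* the design is coordinate-distinct and $H$ is arbitrary;
* the model is Simple or Ordinary Kriging, one coordinate is separating, and no coordinate is constant.

Let $q_i$ be the number of distinct values of coordinate $i$, and let $\Lambda=\prod_i\{0,\dots,q_i-1\}$. Write $x^\alpha\in\mathbb R^n$ for the monomial with exponent $\alpha$ evaluated on the design. Call $y$ *generic* if at least one of the following holds.

**(Y1)** $y$ lies in no proper subspace of the form $\operatorname{col}H+\operatorname{span}\{x^\alpha:\alpha\in J\}$ with $J\subset\Lambda$.

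**(Y2)** The kernel is Matérn of type (T) or (G) with a single smoothness $\nu$, the design is coordinate-distinct, and $y\notin\operatorname{col}H+\operatorname{span}\{x^\alpha:|\alpha|\le\nu\}$.

Condition (Y1) excludes finitely many proper subspaces, so it holds almost surely. In the cases considered in [1], condition (Y2) holds outside a single proper subspace.

We write $\|\mu\|=\max_i\mu_i$ and normalise total variation to be at most 1. Constants $c,C>0$ may change from line to line. They may depend on the model and on $y$, but never on $\mu$.

**Theorem 1.** Assume (D) and let $y$ be generic. Then all the $\pi_i$ are well defined and $P$ has a unique invariant probability $\Pi$. For all $\mu\in(0,\infty)^r$ and $k\ge0$,
$$
\|P^k(\mu,\cdot)-\Pi\|_{TV}\le
\begin{cases}
Ce^{-ck}&\text{in case (T)},\\
C\log(e+\|\mu\|)\,e^{-ck}&\text{in case (G)}.
\end{cases}
$$

This removes all restrictions on smoothness, allows any trend, reduces the sample size to $n\ge p+2$, permits ties, and covers new kernels, including the Gaussian one.

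Let $t_{\rm mix}(\rho)$ be the least $k$ such that $\|P^k(\mu,\cdot)-\Pi\|_{TV}\le1/4$ whenever $\|\mu\|\le\rho$.

**Theorem 2.** In case (G), let $r\ge2$, let the design be coordinate-distinct, and let $y$ be generic. For every $\nu>0$ and every $H$,
$$
t_{\rm mix}(\rho)\asymp\log\log\rho\quad(\rho\to\infty),
\qquad
\sup_\mu\|P^k(\mu,\cdot)-\Pi\|_{TV}=1\quad\text{for all }k.
$$

The existence of a separating coordinate cannot simply be dropped from Theorem 1.

**Theorem 3.** Consider Ordinary Kriging on the design $(0,0),(1,0),(0,1)$, with the product kernel $K_1=K_2=M_{1/2}$. If $y_2\ne y_1$ and $y_3\ne y_1$, then both conditionals are proper and positive, but $P$ has no invariant probability.

We do not classify the designs that have no separating coordinate, and our constants are not explicit.

## 3. Two tools

**Gaussian mixtures.** The standard integral for $\mathcal K_\nu$ gives, with $b=d^2/4$,
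$$
M_\nu(d\sqrt s)=\frac{b^\nu}{\Gamma(\nu)}\int_0^\infty v^{\nu-1}e^{-bv-s/v}\,dv. \tag{2}
$$
Thus $M_\nu(t)=\mathbb E e^{-\Omega t^2}$, where $\Omega>0$ and $\mathbb P(\Omega>\omega)\asymp\omega^{-\nu}$ for $\omega\ge1$. For the other kernels in (T), $K_i(\sqrt s)$ is completely monotone and tends to 0. By Bernstein's theorem they also have the form $\mathbb Ee^{-\Omega t^2}$ with $\Omega>0$. Hence
$$
\Sigma_{kl}(\mu)=\mathbb E\exp\Big(-\sum_i\Omega_i\mu_i^2d_{kli}^2\Big), \tag{3}
$$
where the $\Omega_i>0$ are independent in case (T) and equal in case (G).

**Bounded oscillation.** Wilkie [5] proved that the real field expanded by all Pfaffian functions $\mathbb R^j\to\mathbb R$ is o-minimal. All our kernels are definable in this structure. This is clear for those built from $\exp$. For $M_\nu$, put $G(s)=M_\nu(e^s)$ and $g=G'/G$. Bessel's equation gives
$$
g'=e^{2s}+2\nu g-g^2,\qquad G'=gG,
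$$
so $(e^s,g,G)$ is a Pfaffian chain on $\mathbb R$. Matrix inverses and positive square roots are semialgebraic, so they preserve definability.

In an o-minimal structure, the members of a definable family of subsets of $\mathbb R$ have a bounded number of connected components [6, Chapter 3]. Therefore the members of a definable family of continuous functions of one variable have a bounded number of sign changes. Applying this to derivatives, every definable family of $C^1$ matrix functions $\Phi$ satisfies
$$
\int_I\|\Phi'(t)\|\,dt\le C\sup_I\|\Phi\|, \tag{4}
$$
with $C$ independent of the member and of the interval $I$.

## 4. The normalising constants are uniformly bounded

For symmetric matrices, $X\asymp Y$ means $cY\le X\le CY$ as quadratic forms. The next lemma is a uniform version of the familiar flat-limit behaviour of kernel matrices; compare [7].

**Lemma 4.** Uniformly in $\mu\in[0,\infty)^r$, with $0^0=1$,
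$$
\Sigma(\mu)\asymp\sum_{\alpha\in\Lambda}w_\alpha\,x^\alpha(x^\alpha)^\top,
\qquad w_\alpha=\mathbb E\prod_i\min(1,\Omega_i\mu_i^2)^{\alpha_i}.
$$

*Proof.* Let $\xi_1,\dots,\xi_q$ be distinct reals and $G(t)_{kl}=e^{-t^2(\xi_k-\xi_l)^2}$. For $v\in\mathbb R^q$ put $a_j=\sum_kv_k\xi_k^j$. We claim that
$$
v^\top G(t)v\asymp\sum_{j<q}\min(1,t^2)^ja_j^2\qquad(t\ge0). \tag{5}
$$
With $X\sim\mathcal N(0,2)$, the left side is the squared $L^2$ norm of
$$
\sum_kv_ke^{\mathrm it\xi_kX}=\sum_{j<q}\frac{(\mathrm itX)^j}{j!}a_j+O(t^q|X|^q|v|).
$$
The variables $1,X,\dots,X^{q-1}$ are linearly independent. So the polynomial part has $L^2$ norm comparable to $(\sum_{j<q}t^{2j}a_j^2)^{1/2}$. For $t\le1$ this is at least $ct^{q-1}|v|$, because the Vandermonde matrix is invertible. It therefore dominates the remainder for $t\le t_0$, with $t_0$ small. For $t\ge t_0$ both sides of (5) are comparable to $|v|^2$, since $G(t)$ is positive definite and tends to $I$.

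Apply (5) to the distinct values of each coordinate, repeating rows and columns for tied points. Take the Hadamard product over the coordinates; by Schur's product theorem this preserves inequalities between positive semidefinite matrices. Finally, take the expectation in (3). ∎

The vectors $x^\alpha$, $\alpha\in\Lambda$, span $\mathbb R^n$ by Lagrange interpolation. So do the powers of a single separating coordinate. Hence $\Sigma(\mu)$ is positive definite if all $\mu_i>0$, and also if $\mu_i>0$ for one separating $i$.

Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $S$. The idea of comparing $z^\top S^{-1}z$ with $1/\lambda_m$ comes from [1, 3]. We need the comparison on the whole parameter space.

**Lemma 5.** If $y$ is generic, then $z^\top S^{-1}z\ge c/\lambda_m$ for all $\mu\in(0,\infty)^r$.

*Proof.* We use the Cauchy–Schwarz bound $z^\top S^{-1}z\ge(v^\top z)^2/(v^\top Sv)$.

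Assume (Y1). List the vectors $W^\top x^\alpha$ as $a_1,a_2,\dots$ in order of decreasing weights $w_1\ge w_2\ge\cdots$. Let $j$ be the first index such that $a_1,\dots,a_j$ span $\mathbb R^m$. Let $v$ be a unit normal to the hyperplane spanned by $a_1,\dots,a_{j-1}$. Lemma 4 gives $\lambda_m\ge cw_j$ and $v^\top Sv\le Cw_j$, while (Y1) gives $|v^\top z|\ge c$. The constants are uniform because there are only finitely many orderings.

Assume (Y2), and put $\varepsilon=\min(1,\|\mu\|)$. Choose $i$ with $\mu_i\ge\varepsilon$. Each power of coordinate $i$ has weight at least $\mathbb P(\Omega_i\ge\varepsilon^{-2})\ge c\varepsilon^{2\nu}$. So $\lambda_m\ge c\varepsilon^{2\nu}$.

If $|\alpha|>\nu$, then $w_\alpha\le C\varepsilon^{2\nu}$. This is trivial when $\varepsilon=1$, and otherwise
$$
w_\alpha\le\sum_j\mathbb E\min(1,\Omega_j\varepsilon^2)^{|\alpha|}
\le C\varepsilon^{2\nu}\int_0^1u^{|\alpha|-1-\nu}\,du.
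$$
By (Y2) there is a fixed $v$ with $v^\top z\ne0$ and $Wv\perp x^\alpha$ for all $|\alpha|\le\nu$. For this $v$, Lemma 4 gives $v^\top Sv\le C\varepsilon^{2\nu}\le C\lambda_m$. ∎

**Proposition 6.** For any design and any generic $y$, $\sup_{\mu_{-i}}Z_i(\mu_{-i})<\infty$.

*Proof.* By Lemma 5,
$$
L=\prod_{j=1}^m(\lambda_j\,z^\top S^{-1}z)^{-1/2}
\le C\prod_j(\lambda_m/\lambda_j)^{1/2}\le C(\lambda_m/\lambda_1)^{1/2}.
$$
Put $A=(S/\operatorname{tr}S)^{1/2}$, so that $\|A\|=1$. By scale invariance and (1),
$$
f_i\le\|A^{-1}\partial_i(A^2)A^{-1}\|
=\|A^{-1}\partial_iA+(\partial_iA)A^{-1}\|
\le2(m\lambda_1/\lambda_m)^{1/2}\|\partial_iA\|.
$$
Hence $Lf_i\le C\|\partial_iA\|$. Now apply (4) to the definable family $\mu_i\mapsto A$, indexed by $\mu_{-i}$. ∎

## 5. An inequality for sums of Matérn functions

Projecting out a trend can cause cancellation between entries of $\Sigma$. The next lemma controls this cancellation, uniformly in the coefficients.

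**Lemma 7.** Fix $\nu>0$ and $d_1,\dots,d_\ell>0$. For $R\ge1$, $\tau_j\in[0,R^2]$ and $a_j\in\mathbb R$, let
$$
\varphi(s)=\sum_{j=1}^\ell a_jM_\nu\big(d_j\sqrt{\tau_j+s}\big),
\qquad\|\varphi\|_\infty=\sup_{s\ge0}|\varphi(s)|.
$$

(a) There is $u_0\ge1$ such that $|\varphi(s)|\le\frac12\|\varphi\|_\infty$ for $s\ge u_0R$.

(b) If all $\tau_j\ge\theta R^2$ with $\theta>0$, then $|\varphi'(s)|\le C_\theta\|\varphi\|_\infty/R$ for $0<s\le R$.

The constants $u_0$ and $C_\theta$ do not depend on $R$, $\tau_j$ or $a_j$.

*Proof.* Normalise so that $\|\varphi\|_\infty=1$. Replacing $R$ by a fixed multiple only changes $u_0$, $\theta$ and $C_\theta$, so we may assume that $R$ exceeds any fixed constant. By (2),
$$
\varphi(s)=\int_0^\infty e^{-s/v}v^{\nu-1}g(v)\,dv,
\qquad g(v)=\sum_be^{-bv}h_b(R^2/v). \tag{6}
$$
Here $b$ runs over the distinct values of $d_j^2/4$. The function $h_b(\xi)$ is a linear combination of the $e^{-\theta_j\xi}$ with $d_j^2/4=b$, where $\theta_j=\tau_j/R^2\in[0,1]$. Let $b_*>0$ be the least $b$.

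Let $\eta$ be the image of the finite signed measure $v^{\nu-1}g(v)\,dv$ under $x=e^{-R/v}\in(0,1)$. Then
$$
\varphi(uR)=\int x^u\,d\eta(x)\qquad(u\ge0). \tag{7}
$$

*Step 1: testing $\eta$ against smooth functions.* By Section 3, $g$ has at most $\kappa$ sign changes, with $\kappa$ independent of $R,\tau_j,a_j$. We claim that
$$
\Big|\int\psi\,d\eta\Big|\le2^{\kappa+1}\|\psi\|_{C^\kappa[0,1]}. \tag{8}
$$
Let $\zeta_1,\dots,\zeta_k\in(0,1)$, with $k\le\kappa$, be the sign changes of $\eta$. Put $p_j(x)=\prod_{l\le j}(x-\zeta_l)$. By (7), every moment of $\eta$ is at most 1 in absolute value, so $|\int p_j\,d\eta|\le2^j$. The measure $p_k\eta$ has constant sign, so its total variation is at most $2^k$. Newton's interpolation formula reads
$$
\psi(x)=\sum_{j<k}\psi[\zeta_1,\dots,\zeta_{j+1}]\,p_j(x)+\psi[\zeta_1,\dots,\zeta_k,x]\,p_k(x).
$$
All these divided differences are bounded by $\|\psi\|_{C^\kappa}$. Integrating gives (8).

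*Step 2: two facts about exponential sums.* Each $h_b$ solves $\prod_{j=1}^\ell(\frac d{d\xi}+\theta_j)h=0$. For a solution $h$, let $[h](\xi)$ be the Euclidean norm of $(h,h',\dots,h^{(\ell-1)})(\xi)$. The coefficients of the equation are bounded, so Grönwall's inequality gives
$$
|h'|\le C[h],\qquad [h](\xi)\le e^{C|\xi-\xi'|}[h](\xi'). \tag{9}
$$

Also, there is a uniform $c_1>0$ such that the set $\{|h|<c_1[h]\}$ has measure less than $1/\ell$ in every unit interval. This is a soft form of the Turán–Nazarov inequality, and it follows by compactness. If it failed, translate a sequence of counterexamples to $[0,1]$ and normalise them by $[h](0)=1$. Pass to a subsequence along which the $\theta_j$ and the initial data converge. The uniform limit would be a nonzero analytic function vanishing on a set of measure at least $1/\ell$, which is impossible.

*Step 3: bounding the $h_b$.* We claim that
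$$
[h_b](0)\le e^{CR}\quad\text{for all }b. \tag{10}
$$
Let $\delta\in(0,1)$ be a small constant, fixed below, and assume $R\ge2/\delta$. By Step 2 there is $\xi_0\in[\delta R/2,\delta R]$ with $|h_b(\xi_0)|\ge c_1[h_b](\xi_0)$ for all $b$. Put
$$
v_0=R^2/\xi_0\in[R/\delta,2R/\delta],\qquad I=[v_0,v_0+1],\qquad
E=\max_be^{-bv_0}|h_b(\xi_0)|.
$$
On $I$, the derivative of $R^2/v$ is at most $\delta^2$ in absolute value. So (9) gives, with $C$ independent of $\delta$,
$$
\Big|g(v)-\sum_be^{-bv}h_b(\xi_0)\Big|\le C\delta^2E,\qquad |g'(v)|\le CE\qquad(v\in I).
$$
The functions $e^{-bu}$ are linearly independent on $[0,1]$. Hence $\max_I|\sum_be^{-bv}h_b(\xi_0)|\ge cE$, with $c$ independent of $\delta$. Fix $\delta$ so small that $\max_I|g|\ge cE/2$. By the bound on $g'$, there is then a subinterval $I'\subset I$, of length bounded below, on which $g$ has constant sign and $|g|\ge cE/4$.

On $I$ we have $v\asymp R$ and $dx/dv\asymp1/R$. Choose $\psi\ge0$ supported in the image of $I'$, equal to 1 on the middle third of that image, and satisfying $\|\psi\|_{C^\kappa}\le CR^\kappa$. Then (8) gives $R^{\nu-1}E\le CR^\kappa$. Finally,
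$$
[h_b](0)\le e^{C\xi_0}[h_b](\xi_0)\le c_1^{-1}e^{C\xi_0+bv_0}E\le e^{CR},
$$
which is (10).

*Step 4: proof of (a).* For $v\ge R$ we have $R^2/v\le R$, so (9) and (10) give $|g(v)|\le e^{CR-b_*v}$. Hence, for a large constant $D$,
$$
|\eta|\big([e^{-1/D},1)\big)=\int_{DR}^\infty v^{\nu-1}|g(v)|\,dv\le\tfrac14.
$$
Fix a smooth $\chi:[0,1]\to[0,1]$ that equals 1 on $[0,e^{-1/D}]$ and vanishes near 1. By (7) and (8), for $u\ge\kappa$,
$$
|\varphi(uR)|\le2^{\kappa+1}\|x^u\chi\|_{C^\kappa}+\tfrac14.
$$
The first term tends to 0 as $u\to\infty$. This proves (a).

*Step 5: proof of (b).* If all $\theta_j\ge\theta$, solving the $\ell$ first-order equations in succession gives $|h(\xi)|\le C_\theta e^{-\theta\xi/2}[h](0)$ for $\xi\ge0$. With (10), this yields
$$
|g(v)|\le C_\theta\exp\big(CR-b_*v-\theta R^2/(2v)\big).
$$
Since $|\log x|=R/v$, a large $D=D(\theta)$ gives
$$
\int_{(0,e^{-D}]}|\log x|\,d|\eta|\le C_\theta e^{CR}\sup_{w\ge D}we^{-\theta Rw/2}\le C_\theta.
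$$
By (7), $R\varphi'(uR)=\int x^u\log x\,d\eta$. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals 1 on $[e^{-D},1]$ and vanishes near 0. The part of the integral weighted by $1-\chi$ is bounded by the last display. The part weighted by $\chi$ is bounded by (8), uniformly in $0<u\le1$. ∎

## 6. Tails of the conditionals

Assume the hypotheses of Theorem 1. Lemma 10 below, whose proof is independent of this section, shows that $\mu_1\mapsto f_1$ is not identically zero for any $\mu_{-1}\in[0,\infty)^{r-1}$. Condition (D) gives the same for $i\ge2$ when $\mu_1>0$. Since $f_i^2$ is analytic in $\mu_i>0$, its zeros on all these lines are isolated. In particular $0<Z_i<\infty$, so the $\pi_i$ are well defined.

Fix $i$ and $\mu_{-i}\in(0,\infty)^{r-1}$, and write $t=\mu_i$. The limit $\Sigma(\infty)$ is obtained from $\Sigma(t)$ by setting the entries with $d_{kli}>0$ to zero. It is thus a block-diagonal part of $\Sigma(t)$. So it is positive definite, and $\Sigma(t)\le n\Sigma(\infty)$ by Cauchy–Schwarz. Define
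$$
T=S(\infty)^{-1/2}S(t)S(\infty)^{-1/2},\qquad F=T-I,\qquad
F^\circ=F-\frac{\operatorname{tr}F}mI,\qquad N=\frac{F^\circ}{\operatorname{tr}T}.
$$
Then $\|F\|_{\rm op}\le n$. The entries of $F$ and $F^\circ$, and also $\operatorname{tr}F$, belong to the space
$$
\mathcal F=\operatorname{span}\{t\mapsto\Sigma_{kl}(t):d_{kli}>0\}.
$$

**Lemma 8.** If $\|F(t)\|_{\rm op}\le\frac12$ for all $t>a$, then
$$
\pi_i(t\mid\mu_{-i})\le\frac{C\|N'(t)\|}{\sup_{u>a}\|F^\circ(u)\|}\qquad(t>a).
$$

*Proof.* For $t>a$ we have $\frac12I\le T\le\frac32I$, so $L(t)\asymp L(\infty)$. A congruence independent of $t$ does not change $f_i$. Hence (1) gives
$$
f_i\asymp\min_{\lambda\in\mathbb R}\|T'-\lambda T\|
\asymp\Big\|T'-\frac{\operatorname{tr}T'}{\operatorname{tr}T}T\Big\|\asymp\|N'\|.
$$
The middle comparison holds because $X\mapsto X-(\operatorname{tr}X/\operatorname{tr}T)T$ is a uniformly bounded linear map that kills $T$. The last holds because $N=T/\operatorname{tr}T-I/m$.

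Since $N(\infty)=0$,
$$
Z_i\ge cL(\infty)\int_a^\infty\|N'\|\,dt\ge cL(\infty)\sup_{u>a}\|F^\circ(u)\|.
$$
The supremum is positive because the zeros of $f_i$ are isolated. Dividing $Lf_i$ by this bound proves the lemma. ∎

**Proposition 9.**

(a) In case (T), there is $R$ such that $\pi_i((0,R]\mid\mu_{-i})\ge\frac12$ for all $i$ and $\mu_{-i}$.

(b) In case (G), for every integer $k\ge1$,
$$
\pi_i\Big(\big[Ck\sqrt{1+\|\mu_{-i}\|},\infty\big)\,\Big|\,\mu_{-i}\Big)\le C2^{-k}.
$$

(c) In case (G) with a coordinate-distinct design, for all sufficiently large $\|\mu_{-i}\|$ and all $t>0$,
$$
\pi_i((0,t]\mid\mu_{-i})\le Ct^2/\|\mu_{-i}\|.
$$

*Proof.* We first construct $0=t_0<t_1<\cdots$ such that
$$
\sup_{t\ge t_{k+1}}|\varphi|\le\tfrac12\sup_{t\ge t_k}|\varphi|\qquad\text{for all }\varphi\in\mathcal F. \tag{11}
$$

In case (T), $\mathcal F$ lies in the fixed finite-dimensional space spanned by the functions $K_i(d_{kli}t)$ with $d_{kli}>0$. These vanish at infinity. The unit ball of their span in $C_0[t_k,\infty)$ is compact, so its elements tend to 0 uniformly. Thus (11) holds for a sequence independent of $\mu_{-i}$.

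In case (G), put $s=t^2$. Then
$$
\Sigma_{kl}=M_\nu\big(d_{kli}\sqrt{\tau_{kl}+s}\big),\qquad
\tau_{kl}=\sum_{j\ne i}\mu_j^2d_{klj}^2/d_{kli}^2\le R^2,
$$
where $R=C(1+\|\mu_{-i}\|)\ge1$. Define $s_0=0$ and $s_{k+1}=s_k+u_0\sqrt{R^2+s_k}$. Shifting $s$ by $s_k$ adds $s_k$ to each $\tau$, so Lemma 7(a) gives (11) with $t_k=\sqrt{s_k}$. By induction, $\sqrt{R^2+s_k}\le R+ku_0/2$. Hence $t_k\le Ck\sqrt R$.

In both cases, (11) and $\|F\|_{\rm op}\le n$ give a fixed $k_0$ such that $\|F\|_{\rm op}\le\frac12$ beyond $t_{k_0}$. The family $N$ is definable. Lemma 8, (4) and (11) therefore give, for $k\ge k_0$,
$$
\pi_i([t_k,\infty)\mid\mu_{-i})
\le C\,\frac{\sup_{t\ge t_k}\|F^\circ\|}{\sup_{t\ge t_{k_0}}\|F^\circ\|}\le C2^{-k}.
$$
This proves (a) and (b).

For (c), we have $S(\infty)=I$. When $\|\mu_{-i}\|$ is large, $\|F(t)\|_{\rm op}\le\frac12$ for all $t\ge0$, and every $\tau_{kl}\ge\theta R^2$ for a fixed $\theta>0$. Apply Lemma 7(b) to $\operatorname{tr}F$ and to the entries of $F^\circ$. For $s\le R$ this gives
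$$
\|\partial_sN\|\le C\|\partial_sF^\circ\|+C\|F^\circ\|\,|\partial_s\operatorname{tr}F|
\le\frac CR\sup_{u>0}\|F^\circ(u)\|.
$$
Lemma 8 with $a=0$ now gives $\pi_i((0,t]\mid\mu_{-i})\le Ct^2/R$ for $t^2\le R$. For $t^2>R$ this bound is trivial once $C\ge1$. ∎

## 7. Proofs of Theorems 1 and 2

**Minorisation on bounded sets.** By Fubini's theorem, the zero set of each $f_i$ is Lebesgue-null. So there is a closed box $B=\prod_iB_i\subset(1,2)^r$, with nonempty interior, on which $Lf_i\ge c$ for all $i$. We claim that for each $R\ge2$ there is $c_R>0$ such that
$$
P^{2r}(\mu,\cdot)\ge c_R\operatorname{Leb}(\cdot\cap B)\qquad(\mu\in(0,R]^r). \tag{12}
$$

The function $\mu_{-1}\mapsto\int_{B_1}Lf_1\,d\mu_1$ is continuous on the compact set $[0,R]^{r-1}$, because $S$ is positive definite whenever $\mu_1>0$. It is positive there because the zeros of $f_1$ on each line are isolated. Likewise, for $i\ge2$, the function $\mu_{-i}\mapsto\int_{B_i}Lf_i\,d\mu_i$ is continuous and positive on $B_1\times[0,R]^{r-2}$. All these functions are therefore bounded below, and $Z_i\le C$ by Proposition 6.

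Consequently, updating the coordinates in the order $1,\dots,r$ moves the chain into $B$ with probability bounded below. A second such sweep, started in $B$, has density bounded below on $B$. This sequence of $2r$ indices has probability $r^{-2r}$, which proves (12).

**Proof of Theorem 1, case (T).** Take $R\ge2$ as in Proposition 9(a). Then $P^r(\mu,(0,R]^r)\ge(2r)^{-r}$ for every $\mu$. With (12), this gives $P^{3r}(\mu,\cdot)\ge c\operatorname{Leb}(\cdot\cap B)$ for every $\mu$. Doeblin's theorem completes the proof.

**Proof of Theorem 1, case (G).** We use Harris' theorem in the form given by Hairer and Mattingly [8]. Suppose a Markov kernel $Q$ satisfies $QV\le\lambda V+C$ for a function $V\ge0$ and some $\lambda<1$. Suppose also that on each sublevel set of $V$, the measures $Q(\mu,\cdot)$ have a common nonzero minorant. Then $Q$ has a unique invariant probability $\Pi$, and $\|Q^k(\mu,\cdot)-\Pi\|_{TV}\le C(1+V(\mu))e^{-ck}$.

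Choose an integer $q$ with $(2/3)^q\le1/(2r)$, and put
$$
V(\mu)=\sum_i\log^q(1+\mu_i),\qquad U=\log(1+\|\mu\|).
$$
Write a draw from $\pi_i$ as $\mu_i'=\zeta\sqrt{1+\|\mu\|}$. By Proposition 9(b), $\zeta$ has exponential tails, uniformly in $\mu$. Also $\log(1+\mu_i')\le U/2+\log(1+\zeta)$. Minkowski's inequality and $U^q\le V$ give
$$
\mathbb E\log^q(1+\mu_i')\le(U/2+C)^q\le(2U/3)^q+C'\le\frac V{2r}+C'.
$$
Therefore
$$
PV\le\Big(1-\frac1r\Big)V+\frac V{2r}+C'=\Big(1-\frac1{2r}\Big)V+C'.
$$
The sublevel sets of $V$ are bounded. By (12), Harris' theorem applies to $Q=P^{2r}$. Since $\Pi P$ is also $Q$-invariant, $\Pi P=\Pi$. Every $P$-invariant probability is $Q$-invariant, so $\Pi$ is the only one. We obtain
$$
\|P^k(\mu,\cdot)-\Pi\|_{TV}\le C\log^q(e+\|\mu\|)\,e^{-ck}.
$$
The left side is at most 1, so it is also bounded by the $q$-th root of the right side. ∎

**Proof of Theorem 2.** Theorem 1 gives $t_{\rm mix}(\rho)\le C\log\log\rho$ for large $\rho$.

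For the lower bound, start the chain at $\mu^0=(\rho,\dots,\rho)$. Let $k\le\log\log\rho/(2\log3)$ and put $\rho_j=\rho^{3^{-j}}$. For $j\le k$ we have $\rho_j\ge\rho_*:=\exp\sqrt{\log\rho}$.

Suppose that at time $j<k$ at least two coordinates are at least $\rho_j$. Whichever index $i$ is chosen, $\|\mu_{-i}\|\ge\rho_j$. By Proposition 9(c), the new $\mu_i$ is below $\rho_{j+1}$ with probability at most $C\rho_{j+1}^2/\rho_j=C/\rho_{j+1}$. Outside this event, at time $j+1$ at least two coordinates are at least $\rho_{j+1}$. By induction,
$$
\|P^k(\mu^0,\cdot)-\Pi\|_{TV}\ge1-\frac{Ck}{\rho_*}-\Pi\{\|\mu\|\ge\rho_*\}.
$$
As $\rho\to\infty$, the right side tends to 1, uniformly over the stated range of $k$. Both assertions follow. ∎

## 8. The design condition

By (1), if $f_i$ vanishes identically in $t=\mu_i$, then all the matrices $S(t)$ are proportional.

**Lemma 10.** If coordinate $i$ is separating, then for every $H$ and every $\mu_{-i}\in[0,\infty)^{r-1}$, the function $t\mapsto f_i$ is not identically zero.

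*Proof.* For each $d>0$, let $\varphi_d$ be a linear combination of the functions $\Sigma_{kl}(t)$ with $d_{kli}=d$. We first show that $\sum_d\varphi_d=0$ forces every $\varphi_d=0$.

In case (T), $\varphi_d=a_dK_i(dt)$. Uniqueness of Laplace transforms gives $\sum_da_d\operatorname{Law}(d^2\Omega_i)=0$. Hence $\big(\sum_da_dd^{2\mathrm iu}\big)\mathbb E\Omega_i^{\mathrm iu}=0$ for real $u$. The second factor is nonzero near $u=0$, so all $a_d=0$.

In case (G), uniqueness of Laplace transforms gives $g=0$ in (6). Each $h_b$ is entire, so a nonzero $h_b(R^2/v)$ is asymptotic to a nonzero multiple of a power of $v$ as $v\to\infty$. The nonzero term with the least $b$ would then dominate the sum. So all $h_b=0$, and all $\varphi_d=0$.

Now suppose $f_i\equiv0$. Since $S(\infty)=I$, every $S(t)$ is a multiple of $I$. Let $W_k\in\mathbb R^m$ be the $k$-th row of $W$, and let $B_{kl}$ be the traceless part of $W_kW_l^\top+W_lW_k^\top$. Then
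$$
\sum_{k<l}\Sigma_{kl}(t)B_{kl}=0\qquad\text{for all }t.
$$
At least two rows of $W$ are nonzero. Among the pairs of nonzero rows, exactly one pair $(k,l)$ maximises $d_{kli}$, because the coordinate is separating. The independence just proved, together with $\Sigma_{kl}>0$, gives $B_{kl}=0$ for this pair.

But $W_kW_l^\top+W_lW_k^\top$ is nonzero, and its quadratic form vanishes on $W_k^\perp$, which is nontrivial since $m\ge2$. So it is not a multiple of $I$, a contradiction. ∎

Lemma 10 proves (D) for coordinate-distinct designs and arbitrary $H$.

For the second case listed in Section 2, it remains to treat a nonconstant coordinate $i$ that has a tie, when $\mu_1>0$. Suppose $S(t)=a(t)S(1)$.

* In Simple Kriging, the diagonal entries give $a\equiv1$.
* In Ordinary Kriging, the contrasts $e_k-e_l$ give $1-\Sigma_{kl}(t)=a(t)(1-\Sigma_{kl}(1))$. For a pair tied in coordinate $i$, the left side is a positive constant. So again $a\equiv1$.

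In both cases $\Sigma(t)$ is constant. This is impossible, because the entries with $d_{kli}>0$ are strictly decreasing. Hence (D) holds.

**Proof of Theorem 3.** Here $M_{1/2}(t)=e^{-t}$. Use the contrasts $z_1=y_2-y_1$ and $z_2=y_3-y_1$. This change of basis leaves $f_i$ unchanged and multiplies $L$ by a constant. Reparametrise by $u_j=2/(1-e^{-\mu_j})\in(2,\infty)$; the conditional posteriors are equivariant under coordinatewise reparametrisation.

The covariance matrix of the contrasts is
$$
\sigma^2(1-e^{-\mu_1})(1-e^{-\mu_2})\begin{pmatrix}u_2&1\\1&u_1\end{pmatrix}.
$$
Put $\Delta=u_1u_2-1$ and $Q=u_1z_1^2+u_2z_2^2-2z_1z_2>0$. Then $L\propto\Delta^{1/2}/Q$. The conditional priors of $u_1$ and $u_2$ are $u_2/(\sqrt2\Delta)$ and $u_1/(\sqrt2\Delta)$ respectively. So both $\pi_i$ are conditionals of the single measure
$$
d\lambda=\Delta^{-1/2}Q^{-1}\,du_1\,du_2\qquad\text{on }(2,\infty)^2.
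$$
Since $z_1z_2\ne0$, this density is comparable to $(u_1u_2)^{-1/2}(u_1+u_2)^{-1}$. It is integrable in each variable separately, but has infinite total mass.

This is the situation described by Hobert and Casella [9]; we give the short argument. Suppose $\Pi$ is an invariant probability. Once both coordinates have been updated, the law of the chain is absolutely continuous. So $\Pi=h\lambda$ for some $h\ge0$ with $\int h\,d\lambda=1$.

We have $P=(P_1+P_2)/2$, where the single-coordinate updates $P_i$ are $\lambda$-reversible and act as orthogonal projections on $L^2(\lambda)$. Reversibility gives $Ph=h$. Put $\tilde h=\min(h,1)$, which lies in $L^1(\lambda)\cap L^2(\lambda)$. Then $P\tilde h\le\tilde h$, and both sides have the same integral, so $P\tilde h=\tilde h$.

A fixed point of an average of orthogonal projections is fixed by each of them. So $\tilde h$ depends on neither coordinate, and is almost everywhere a positive constant. This contradicts $\tilde h\in L^1(\lambda)$, because $\lambda$ has infinite mass. ∎
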